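\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\G}{\mathcal G}
\newcommand{\Le}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Tend}[2]{\mathop{\longrightarrow}\limits_{#1\to#2}}
\newcommand{\Eq}[2]{\mathop{\sim}\limits_{#1\to#2}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{hyp}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Focus crossing with harmonic potential]{Focus crossing for
semi-classical Schr\"odinger equations with harmonic potential: a short
proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of R.~Carles states that when an isotropic harmonic potential
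makes the solution of a critically scaled semi-classical Schr\"odinger
equation focus, the profile of the solution is transformed by the
nonlinear scattering operator. We give a short proof. After an exact
change of variables, the small parameter appears only in a scalar
coefficient, which converges in $L^p$. One $L^2$ estimate then gives the
result. There is no matching of r\'egimes, and the equation is never
differentiated. The proof works in every space dimension.
\end{abstract}
\maketitle

\section{Introduction}

Let $\eps\in]0,1]$. The solution of the linear problem
\begin{equation*}
i\eps\partial_t v^\eps+\frac{\eps^2}{2}\Delta v^\eps
=\frac{|x|^2}{2}v^\eps,\qquad v^\eps_{\mid t=0}=f,\qquad x\in\R^n,
\end{equation*}
is given for $0<t<\pi$ by Mehler's formula,
\begin{equation}\label{eq:mehler}
v^\eps(t,x)=\frac{e^{-in\pi/4}}{(2\pi\eps\sin t)^{n/2}}\int_{\R^n}
e^{\frac{i}{\eps\sin t}\left(\frac{|x|^2+|y|^2}{2}\cos t-x\cdot y\right)}
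f(y)\,dy .
\end{equation}
At time $\pi/2$ it is concentrated at scale $\eps$: it equals
$\eps^{-n/2}\psi_-(x/\eps)$, where
\begin{equation}\label{eq:psi-}
\psi_-:=\frac{e^{-in\pi/4}}{(2\pi)^{n/2}}\widehat f,\qquad
\widehat f(\xi)=\int_{\R^n}e^{-ix\cdot\xi}f(x)\,dx .
\end{equation}
Carles \cite{Ca03} determined how this focusing is affected by a
nonlinear term of critical size. With $F(z)=|z|^{2\sigma}z$, the problem
is
\begin{equation}\label{eq:nl}
i\eps\partial_t u^\eps+\frac{\eps^2}{2}\Delta u^\eps
=\frac{|x|^2}{2}u^\eps+\eps^{n\sigma}F(u^\eps),\qquad
u^\eps_{\mid t=0}=f^\eps .
\end{equation}
The data belong to the space $\Sigma$ defined by the norm
$\|f\|_\Sigma=\|f\|_{L^2}+\|\nabla f\|_{L^2}+\|xf\|_{L^2}$. Throughout,
\begin{equation}\label{eq:sigma}
\sigma>1\ \text{ if }n=1,\qquad
\frac{2}{n+2}<\sigma<\frac{2}{n-2}\ \text{ if }n\geq2,
\end{equation}
with $2/0=\infty$. The answer involves the equation
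\begin{equation}\label{eq:nls}
i\partial_t\psi+\frac12\Delta\psi=F(\psi).
\end{equation}
Let $U_0(t)=e^{i\frac t2\Delta}$. We say that $S\psi_-$ is defined, and
equals $\psi_+$, if \eqref{eq:nls} has a solution
$\psi\in C(\R;\Sigma)$ such that $U_0(-t)\psi(t)\to\psi_\pm$ in $\Sigma$
as $t\to\pm\infty$. Two classical facts give a meaning to the statements
below; we draw no estimate from them.
\begin{itemize}
\item For $f^\eps\in\Sigma$, \eqref{eq:nl} has a unique solution
$u^\eps\in C(\R_+;\Sigma)$ (\cite[Sect.~9.2]{Caz}).
\item If $\sigma>\sigma_0(n):=\frac{2-n+\sqrt{n^2+12n+4}}{4n}$, then
$S\psi_-$ is defined, uniquely, for all $\psi_-\in\Sigma$. For any
$\sigma$ in \eqref{eq:sigma}, the same is true when $\|\psi_-\|_\Sigma$
is small enough (\cite{HT87}, \cite{CW92}).
\end{itemize}

\begin{hyp}\label{hyp}
The power $\sigma$ satisfies \eqref{eq:sigma}, $f^\eps\to f$ in $\Sigma$
as $\eps\to0$, and $\psi_+=S\psi_-$ is defined, where $\psi_-$ is given
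by \eqref{eq:psi-}.
\end{hyp}

\begin{theo}\label{th:main}
Let $2<r<\frac{2n}{n-2}$ if $n\geq2$, and $r=\infty$ if $n=1$. Under
Assumption~\ref{hyp}, we have:
\begin{itemize}
\item for $0\leq t<\pi/2$,
\[
u^\eps(t,x)\Eq\eps0\frac{e^{in\frac\pi4}}{(2\pi|\cos t|)^{n/2}}\,
\widehat{\psi_-}\left(\frac{-x}{\cos t}\right)
e^{-i\frac{|x|^2}{2\eps}\tan t};
\]
\item for $\pi/2<t<3\pi/2$,
\[
u^\eps(t,x)\Eq\eps0\frac{e^{in\frac\pi4-in\frac\pi2}}{(2\pi|\cos t|)^{n/2}}\,
\widehat{\psi_+}\left(\frac{-x}{\cos t}\right)
e^{-i\frac{|x|^2}{2\eps}\tan t}.
\]
\end{itemize}
Here $\sim$ means that the difference goes to zero in $L^2\cap L^r$,
uniformly for $t$ in compact subsets of these intervals.
\end{theo}

\begin{rem}
This contains the main theorem of \cite{Ca03}. That paper assumes
\eqref{eq:sigma}, $n\leq5$, $\sigma>1/2$, and, if $n\leq2$, that
$\sigma>\sigma_0(n)$ or that $\|f\|_\Sigma$ is small. Since
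$\sigma_0(n)\leq1/2$ for $n\geq3$, these conditions imply that
$S\psi_-$ is defined. We need neither $n\leq5$ nor $\sigma>1/2$.
\end{rem}

The later foci, also described in \cite{Ca03}, are handled at the same
time.

\begin{cor}\label{cor:iter}
Let $k\in\N$, and suppose moreover that $S^k\psi_-$ is defined. Then for
$t\geq0$ with $|t-k\pi|<\pi/2$, in the same sense as above,
\[
u^\eps(t,x)\Eq\eps0 u_k^\eps(t,x):=
\frac{e^{in\frac\pi4-ink\frac\pi2}}{(2\pi|\cos t|)^{n/2}}\,
\widehat{S^k\psi_-}\left(\frac{-x}{\cos t}\right)
e^{-i\frac{|x|^2}{2\eps}\tan t}.
\]
\end{cor}

The proof in \cite{Ca03} builds one approximate solution away from the
focus and another in a layer of size $\eps$ around it, and matches them.
Inside the layer, the potential is removed by a truncation. This calls
for second order estimates, whence the condition $\sigma>1/2$, and then
for a density argument. Carles and Miller \cite{CM04} treat concentrated
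data and other quadratic potentials, again with two r\'egimes and with
$\sigma>1/2$. See \cite{CaBook} for a general account of the subject.

Our approach is to write $\cos t+i\eps\sin t=\rho e^{i\theta}$, and to
use $\theta$ as the time variable and $x/\rho$ as the space variable.
With $H=\frac12(-\Delta+|x|^2)$, Eq.~\eqref{eq:nl} becomes exactly
\begin{equation}\label{eq:weps}
i\partial_\theta w^\eps=Hw^\eps+a^\eps(\theta)F(w^\eps),\quad
w^\eps(0)=f^\eps,\quad
a^\eps(\theta)=\left(\sin^2\theta+\eps^2\cos^2\theta\right)^{\frac{n\sigma}{2}-1}.
\end{equation}
For fixed $t\in[0,\pi/2[$ we have $\theta\to0$ as $\eps\to0$, and for
fixed $t\in]\pi/2,3\pi/2[$ we have $\theta\to\pi$. On the other hand,
for $\eps=0$ and $0<\theta<\pi$, Eq.~\eqref{eq:weps} is \eqref{eq:nls}
in other coordinates, and its flow from $0$ to $\pi$ is $S$, up to
Fourier transforms. So the theorem reduces to the continuity of
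$w^\eps$ with respect to the coefficient $a^\eps$. This follows from a
single $L^2$ estimate for the difference of two solutions. The same
estimate, applied to a solution and its translates, bounds the gradient.

The tools are known. The change of variables is a lens transform; see
Niederer \cite{Ni73} for the linear equation, and \cite{KW94},
\cite{Ca02} for the nonlinear one. Versions with more general scale
functions appear in \cite[Sect.~4]{Ca11}, and the differential equation
for our $\rho$ is that of Ermakov and Pinney \cite{Pi50}. In
\cite[Sect.~6.2]{Ca07}, lens and conformal transforms are composed to
study a supercritical semi-classical problem. The description of $S$
through the equation with $\eps=0$ is due to Tao \cite{Tao09} and Carles
\cite[Sect.~2]{Ca09}; see also \cite{CMa25}. It goes back to Cazenave and
Weissler \cite{CW92}, who reduced scattering to a local problem with a
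singular coefficient. Estimating differences in $L^2$ and only sizes in
$H^1$ is Kato's scheme \cite{Kato87}. The translations we use are the
Galilean symmetries recalled in \cite{Ca03} and \cite{CM04}, and
bounding derivatives by difference quotients is classical. What we have
not found in the literature is the reduction of the theorem to the
convergence of $a^\eps$. It relies on the isotropy of the potential, so
it does not cover the anisotropic results of \cite{Ca03} and
\cite{CM04}.

Section~\ref{sec:lin} contains three linear identities.
Theorem~\ref{th:main} and Corollary~\ref{cor:iter} are proved in
Sect.~\ref{sec:nl}. Section~\ref{sec:strong}, which is not needed for
these proofs, recovers the finer form of the asymptotics obtained in
\cite{Ca03}.

\section{Lens transform for the linear equation}\label{sec:lin}

Since $\Sigma$ is the form domain of $H$, $e^{-i\theta H}$ is a strongly
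continuous group on $\Sigma$. Let $\G=e^{-i\frac\pi2H}$. By
\eqref{eq:mehler} with $\eps=1$,
\begin{equation}\label{eq:G}
\G\phi=\frac{e^{-in\pi/4}}{(2\pi)^{n/2}}\widehat\phi,\qquad
\G^2\phi(x)=e^{-in\pi/2}\phi(-x).
\end{equation}
In particular, $\psi_-=\G f$.

\begin{lem}\label{lem:lens}
Let $\hbar>0$, $\omega\in\{0,1\}$, and let
$\zeta(t)=\rho(t)e^{i\theta(t)}$, with $\rho>0$ and $\theta$ smooth,
satisfy $\ddot\zeta+\omega^2\zeta=0$ and
$\operatorname{Im}(\bar\zeta\dot\zeta)=\hbar$. Define
\[
\Le_t\phi(x)=\rho^{-n/2}e^{i\frac{\dot\rho}{\rho}\frac{|x|^2}{2\hbar}}
\phi\left(\frac x\rho\right).
\]
Then $\dot\theta=\hbar/\rho^2>0$, and if $u(t)=\Le_t w(\theta(t))$,
\begin{equation}\label{eq:lens}
\left(i\hbar\partial_t+\frac{\hbar^2}{2}\Delta-\omega^2\frac{|x|^2}{2}\right)u
=\frac{\hbar^2}{\rho^2}\,\Le_t\left(i\partial_\theta-H\right)w .
\end{equation}
\end{lem}

\begin{proof}
In polar form, the assumptions give $\rho^2\dot\theta=\hbar$ and
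$\ddot\rho+\omega^2\rho=\rho\dot\theta^2$. So $b=\dot\rho/\rho$
satisfies $\dot b+b^2+\omega^2=\hbar^2/\rho^4$. Write
$u=e^{ib|x|^2/(2\hbar)}A$, with $A=\rho^{-n/2}w(\theta,x/\rho)$. The
left-hand side of \eqref{eq:lens} is $e^{ib|x|^2/(2\hbar)}$ times
\[
i\hbar\left(\partial_t+b\,x\cdot\nabla+\frac n2b\right)A
+\frac{\hbar^2}{2}\Delta A-\left(\dot b+b^2+\omega^2\right)\frac{|x|^2}{2}A .
\]
These three terms are $\hbar^2\rho^{-2-n/2}$ times $i\partial_\theta w$,
$\frac12\Delta w$ and $-\frac12|y|^2w$ respectively, evaluated at
$y=x/\rho$.
\end{proof}

The map $\Le_t$ and its inverse are bounded on $\Sigma$ and strongly
continuous in $t$. For \eqref{eq:nl}, we take
\[
\hbar=\eps,\qquad\omega=1,\qquad\zeta(t)=\cos t+i\eps\sin t,\qquad\theta(0)=0,
\]
and we write $\theta^\eps$ and $\Le^\eps_t$. Note that
$\Le_0^\eps=\Id$. The next lemma compares $\Le^\eps_t$ with the
operator which appears in Theorem~\ref{th:main}. Let
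\begin{align*}
\M^\eps_t\phi(x)&=|\cos t|^{-n/2}e^{-i\frac{|x|^2}{2\eps}\tan t}
\phi\left(\frac{x}{|\cos t|}\right),\\
R_\theta\phi(x)&=|\cos\theta|^{n/2}e^{i\frac{|x|^2}{2}\sin\theta\cos\theta}
\phi\left(|\cos\theta|x\right).
\end{align*}

\begin{lem}\label{lem:factor}
If $|t-k\pi|<\pi/2$, then
\[
\theta^\eps(t)=k\pi+\arctan(\eps\tan t),\qquad
\Le_t^\eps=\M_t^\eps R_{\theta^\eps(t)}.
\]
As $\theta\to k\pi$, the operators $R_\theta$ are uniformly bounded on
$L^2$, $L^r$ and $\Sigma$, and $R_\theta\phi\to\phi$ in $\Sigma$ for
every $\phi\in\Sigma$.
\end{lem}

\begin{proof}
The points $\zeta(t)$ and $e^{it}$ always lie in the same quadrant, and
$\tan\theta=\eps\tan t$. This gives the first formula. The identity
$\cos t=\rho\cos\theta$ and its logarithmic derivative yield
\[
\frac1\rho=\frac{|\cos\theta|}{|\cos t|},\qquad
\frac{\dot\rho}{\eps\rho}=-\frac{\tan t}{\eps}+\frac{\tan\theta}{\rho^2}
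=-\frac{\tan t}{\eps}+\frac{\sin\theta\cos\theta}{\cos^2t},
\]
which is the second formula. The bounds on $R_\theta$ are clear. The
convergence holds on $C_0^\infty$, hence on $\Sigma$ by density.
\end{proof}

Finally, we recall the Galilean invariance of the harmonic oscillator.

\begin{lem}\label{lem:gal}
Let $X=X(\theta)\in\R^n$ solve $\ddot X+X=0$, and set
\[
\tau_Xw(\theta,x)=e^{i\dot X\cdot(x-X/2)}w(\theta,x-X).
\]
Then $\tau_X$ commutes with $i\partial_\theta-H$ and with $F$, and
preserves $C([0,T];\Sigma)$ and the Lebesgue norms in $x$. If
$|X(\theta)|,|\dot X(\theta)|\leq\lambda\leq1$, then
\begin{equation}\label{eq:gal}
\|(\tau_Xw-w)(\theta)\|_{L^2}\leq\lambda\|w(\theta)\|_\Sigma .
\end{equation}
\end{lem}

\begin{proof}
Let $\varphi=\dot X\cdot(x-X/2)$. When $i\partial_\theta-H$ is applied
to $\tau_Xw$, the terms $\pm i\dot X\cdot\nabla w$ cancel, and the
potential becomes
$\partial_\theta\varphi+\frac12|\dot X|^2+\frac12|x|^2=\frac12|x-X|^2$.
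This proves the first commutation. For \eqref{eq:gal}, use
$|e^{i\varphi}-1|\leq\lambda(|x-X|+1)$ and
$\|w(\cdot-X)-w\|_{L^2}\leq\lambda\|\nabla w\|_{L^2}$. The other claims
are clear.
\end{proof}

\section{The nonlinear case}\label{sec:nl}

\subsection{Reduction to a single equation}

For $a\in L^1(0,T)$, a \emph{solution with coefficient $a$} is a
function $w\in C([0,T];\Sigma)$ such that
\begin{equation}\label{eq:a}
i\partial_\theta w=Hw+a(\theta)F(w)
\end{equation}
in the sense of distributions. Since $\Sigma\subset L^{2\sigma+2}$, we
have $F(w)\in C([0,T];\Sigma')$, and \eqref{eq:a} is equivalent to
Duhamel's formula. In particular, a function in $C([0,T];\Sigma)$ which
satisfies \eqref{eq:a} away from finitely many times is a solution.

In the setting of Lemma~\ref{lem:lens},
$F(\Le_t\phi)=\rho^{-n\sigma}\Le_tF(\phi)$. Therefore
\begin{equation}\label{eq:equiv}
i\hbar\partial_tu+\frac{\hbar^2}{2}\Delta u
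=\omega^2\frac{|x|^2}{2}u+\hbar^{n\sigma}F(u)
\iff\text{\eqref{eq:a} holds with }a=\left(\frac\hbar\rho\right)^{n\sigma-2}.
\end{equation}
For $\zeta=\cos t+i\eps\sin t$, we have
$\rho^2(\sin^2\theta+\eps^2\cos^2\theta)=\eps^2$. So the function
$w^\eps\in C(\R_+;\Sigma)$ defined by
\begin{equation}\label{eq:uw}
u^\eps(t)=\Le^\eps_t w^\eps(\theta^\eps(t))
\end{equation}
solves \eqref{eq:weps}. Let $a^0(\theta)=|\sin\theta|^{n\sigma-2}$. This
function is locally integrable, because \eqref{eq:sigma} implies
$n\sigma>1$.

\begin{lem}\label{lem:limit}
Suppose that $S^k\psi_-$ is defined. There is a solution $w$ on $\R_+$
with coefficient $a=a^0\mathbf 1_{[0,k\pi]}$, such that
\[
w(0)=f,\qquad w(k\pi)=\G^{2k-1}S^k\psi_- .
\]
\end{lem}

\begin{proof}
Use Lemma~\ref{lem:lens} with $\hbar=1$, $\omega=0$, $\zeta(t)=i-t$ and
$\theta(0)=\pi/2$. Then $\theta$ increases from $0$ to $\pi$ as $t$ runs
over $\R$, $1/\rho=\sin\theta$, and $\Le_0=\Id$. Applied to free
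solutions, \eqref{eq:lens} shows that
\[
\Le_t^{-1}U_0(t)=e^{-i(\theta(t)-\pi/2)H}.
\]
Let $0\leq j<k$, and let $\psi$ be the solution of \eqref{eq:nls} with
asymptotic states $S^j\psi_-$ and $S^{j+1}\psi_-$. By \eqref{eq:equiv},
the function
\[
W_j(\theta(t)):=\Le_t^{-1}\psi(t)=e^{-i(\theta(t)-\pi/2)H}\,U_0(-t)\psi(t)
\]
satisfies \eqref{eq:a} on $]0,\pi[$ with coefficient $a^0$. The last
expression shows that $W_j$ extends to an element of
$C([0,\pi];\Sigma)$, with
\[
W_j(0)=\G^{-1}S^j\psi_-,\qquad W_j(\pi)=\G S^{j+1}\psi_- .
\]
By \eqref{eq:G}, $\G^2$ commutes with $H$ and $F$, and $a^0$ is
$\pi$-periodic. Set $w(j\pi+\theta)=\G^{2j}W_j(\theta)$ for
$0\leq\theta\leq\pi$, and
$w(k\pi+\theta)=e^{-i\theta H}\G^{2k-1}S^k\psi_-$ for $\theta\geq0$.
These pieces agree at their endpoints, and $w(0)=\G^{-1}\psi_-=f$.
\end{proof}

\subsection{Strichartz inequalities}

Let $\delta(s)=n(\frac12-\frac1s)$. For $r$ as in Theorem~\ref{th:main},
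we have $0<\delta(r)<1$, and the Gagliardo--Nirenberg inequality reads
\begin{equation}\label{eq:GN}
\|\phi\|_{L^r}\leq C\|\phi\|_{L^2}^{1-\delta(r)}\|\nabla\phi\|_{L^2}^{\delta(r)} .
\end{equation}
We may assume that
\begin{equation}\label{eq:r}
r'<n\sigma<r,
\end{equation}
where a prime denotes the conjugate exponent. If $n=1$, this is
\eqref{eq:sigma}. If $n\geq2$, \eqref{eq:sigma} says that
$\frac{2n}{n+2}<n\sigma<\frac{2n}{n-2}$, so \eqref{eq:r} holds for $r$
close to $\frac{2n}{n-2}$; by interpolation, increasing $r$ only
strengthens the conclusion. Define
\[
\frac1p=1-\frac{n\sigma}{r},\qquad m=\frac{r}{2\sigma},\qquad
\frac2q=\frac{n\sigma}{r},\qquad\frac1\gamma=\frac12-\frac\sigma r .
\]
(If $n=1$, then $p=1$, $m=q=\infty$ and $\gamma=2$.) The upper bound in
\eqref{eq:r} gives $1\leq p<\infty$ and $0\leq2/q=\delta(\gamma)<1$. So
$(q,\gamma)$ is a non-endpoint admissible pair, and
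$\Sigma\subset L^\gamma$. Writing $L^qL^\gamma$ for
$L^q_\theta L^\gamma_x$, H\"older's inequality yields
\begin{equation}\label{eq:holder}
\|Vz\|_{L^{q'}L^{\gamma'}}\leq\|V\|_{L^pL^m}\|z\|_{L^qL^\gamma}.
\end{equation}
The lower bound in \eqref{eq:r} is equivalent to $(2-n\sigma)p<1$, that
is, to $a^0\in L^p_{\rm loc}$. Since
$\sin^2\theta\leq\sin^2\theta+\eps^2\cos^2\theta\leq1$, we have
$0\leq a^\eps\leq1+a^0$. By dominated convergence,
\begin{equation}\label{eq:coef}
a^\eps\Tend\eps0a^0\quad\text{in }L^p_{\rm loc}(\R).
\end{equation}

By \eqref{eq:mehler},
$\|e^{-i\theta H}\|_{L^1\to L^\infty}\leq C|\theta|^{-n/2}$ for
$|\theta|\leq\pi/2$. Hence the Strichartz inequalities hold on bounded
intervals (\cite{KT98}, \cite[Sect.~9.2]{Caz}). We use them in the
following form. Let
$\|z\|_{Y(I)}=\|z\|_{L^\infty(I;L^2)}+\|z\|_{L^q(I;L^\gamma)}$. For
every $L>0$ there is $C_L$ such that, if
$I=[\theta_0,\theta_1]\subset[0,L]$ and $z\in C(I;\Sigma)$,
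\begin{equation}\label{eq:strichartz}
\|z\|_{Y(I)}\leq C_L\left(\|z(\theta_0)\|_{L^2}
+\|(i\partial_\theta-H)z\|_{L^{q'}(I;L^{\gamma'})}\right).
\end{equation}

\subsection{A linear estimate}

\begin{lem}\label{lem:gen}
Let $T\leq L$ and $z\in C([0,T];\Sigma)$. Suppose that
\[
|(i\partial_\theta-H)z|\leq V|z|+g\quad\text{on }[0,T]\times\R^n,
\qquad\|V\|_{L^pL^m}\leq M .
\]
Then
$\|z\|_{Y([0,T])}\leq C(L,M)\left(\|z(0)\|_{L^2}+\|g\|_{L^{q'}L^{\gamma'}}\right)$.
\end{lem}

\begin{proof}
Split $[0,T]$ into at most $1+(2C_LM)^p$ intervals
$I=[\theta_0,\theta_1]$ such that $\|V\|_{L^p(I;L^m)}\leq1/(2C_L)$. On
each of them, \eqref{eq:strichartz} and \eqref{eq:holder} give
\[
\|z\|_{Y(I)}\leq C_L\left(\|z(\theta_0)\|_{L^2}
+\|g\|_{L^{q'}L^{\gamma'}}\right)+\frac12\|z\|_{Y(I)} .
\]
The last term is finite because $\Sigma\subset L^\gamma$. Absorb it, and
proceed from one interval to the next.
\end{proof}

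\subsection{Stability with respect to the coefficient}

In the next statement, the coefficients and the solutions are arbitrary.

\begin{prop}\label{prop:stab}
Let $w$ be a solution on $[0,L]$ with coefficient $a\in L^p$. For each
$\eps$, let $w^\eps$ be a solution on $[0,T^\eps]\subset[0,L]$ with
coefficient $a^\eps\in L^p$. Suppose that
\[
\eta^\eps:=\|w^\eps(0)-w(0)\|_\Sigma+\|a^\eps-a\|_{L^p(0,T^\eps)}\Tend\eps00 .
\]
Then
$\displaystyle\sup_{0\leq\theta\leq T^\eps}\|w^\eps(\theta)-w(\theta)\|_{L^2\cap L^r}\to0$
as $\eps\to0$.
\end{prop}

\begin{proof}
Take $\eps$ so small that $\eta^\eps\leq1$ and
$\|w^\eps(0)-w(0)\|_{L^r}<1$. Let $T\leq T^\eps$ be the largest time
such that $\|w^\eps-w\|_{L^r}\leq1$ on $[0,T]$. We work on $[0,T]$, with
constants independent of $\eps$ and $T$. The norms $\|a^\eps\|_{L^p}$
and $\|w^\eps\|_{L^\infty L^r}$ are bounded, and
\[
|F(z_1)-F(z_2)|\leq C\left(|z_1|^{2\sigma}+|z_2|^{2\sigma}\right)|z_1-z_2| .
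\]

\emph{The $L^2$ norm.} The function $z=w^\eps-w$ satisfies the
assumption of Lemma~\ref{lem:gen} with
\[
V=C|a^\eps|\left(|w^\eps|^{2\sigma}+|w|^{2\sigma}\right),\qquad
g=|a^\eps-a|\,|w|^{2\sigma}|w| .
\]
Here $V$ is bounded in $L^pL^m$. By \eqref{eq:holder} and since
$w\in C([0,L];\Sigma)$, we have
$\|g\|_{L^{q'}L^{\gamma'}}\leq C\eta^\eps$. Hence
\begin{equation}\label{eq:L2}
\|w^\eps-w\|_{L^\infty L^2}\leq C\eta^\eps .
\end{equation}

\emph{The gradient.} Fix $\theta_0\in[0,T]$ and $h\in\R^n$ with
$|h|\leq1$, and let $X(\theta)=h\cos(\theta-\theta_0)$. By
Lemma~\ref{lem:gal}, $\tau_Xw^\eps$ is also a solution with coefficient
$a^\eps$, and it has the same $L^r$ norm as $w^\eps$. So
Lemma~\ref{lem:gen} applies to $z=\tau_Xw^\eps-w^\eps$, with
$V=C|a^\eps|(|\tau_Xw^\eps|^{2\sigma}+|w^\eps|^{2\sigma})$ and $g=0$. At
time $\theta_0$, $\tau_X$ is the translation by $h$. Using
\eqref{eq:gal} at time $0$, we get
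\[
\|w^\eps(\theta_0,\cdot-h)-w^\eps(\theta_0)\|_{L^2}
\leq C\|z(0)\|_{L^2}\leq C|h|\,\|w^\eps(0)\|_\Sigma\leq C|h| .
\]
Dividing by $|h|$ and letting $h\to0$ along the coordinate axes,
\begin{equation}\label{eq:H1}
\|\nabla w^\eps\|_{L^\infty L^2}\leq C .
\end{equation}

\emph{Conclusion.} By \eqref{eq:GN}, \eqref{eq:L2} and \eqref{eq:H1},
\[
\|w^\eps-w\|_{L^\infty L^r}\leq C(\eta^\eps)^{1-\delta(r)} .
\]
For small $\eps$, the right-hand side is less than $1$. By continuity in
time, this forces $T=T^\eps$, and the proposition follows.
\end{proof}

\subsection{Before and past the focus}\label{sec:end}

We prove Corollary~\ref{cor:iter}; the cases $k=0$ and $k=1$ are
Theorem~\ref{th:main}. Let $t\geq0$ with $|t-k\pi|<\pi/2$. We allow $t$
to depend on $\eps$, provided that
\begin{equation}\label{eq:t}
\eps\tan t\Tend\eps00 .
\end{equation}
This covers every family of times staying in a compact subset of the
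interval, and so gives the uniformity. By Lemma~\ref{lem:factor},
$T^\eps:=\theta^\eps(t)\to k\pi$.

Let $w^\eps$ be given by \eqref{eq:uw}, let $w$ and $a$ be given by
Lemma~\ref{lem:limit}, and take $L=(k+1)\pi$. Then
$w^\eps(0)=f^\eps\to f=w(0)$ in $\Sigma$, and by \eqref{eq:coef},
\[
\|a^\eps-a\|_{L^p(0,T^\eps)}\leq\|a^\eps-a^0\|_{L^p(0,L)}
+\|a^0\|_{L^p(k\pi,\max(k\pi,T^\eps))}\Tend\eps00 .
\]
Proposition~\ref{prop:stab} and the continuity of $w$ show that
$w^\eps(T^\eps)\to w(k\pi)$ in $L^2\cap L^r$. By
Lemma~\ref{lem:factor},
\begin{equation}\label{eq:e}
u^\eps(t)-\M_t^\eps w(k\pi)=\M_t^\eps e^\eps,\quad\text{where }
e^\eps:=R_{T^\eps}w^\eps(T^\eps)-w(k\pi)\Tend\eps00
\end{equation}
in $L^2\cap L^r$. The operator $\M_t^\eps$ preserves the $L^2$ norm and
multiplies the $L^r$ norm by $|\cos t|^{-\delta(r)}$. It remains to
identify the profile. By \eqref{eq:G},
\[
w(k\pi,y)=\G^{2(k-1)}\G S^k\psi_-(y)
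=\frac{e^{in\frac\pi4-ink\frac\pi2}}{(2\pi)^{n/2}}\,
\widehat{S^k\psi_-}\left((-1)^{k-1}y\right).
\]
Since $|\cos t|=(-1)^k\cos t$, we obtain
$\M^\eps_tw(k\pi)=u_k^\eps(t)$. This completes the proof. \qed

\section{Asymptotics in a stronger sense}\label{sec:strong}

In \cite{Ca03}, the error is also measured with the operators
\[
J^\eps(t)=\frac x\eps\sin t-i\cos t\,\nabla,\qquad
K^\eps(t)=x\cos t+i\eps\sin t\,\nabla,
\]
up to a distance $\Lambda\eps$ from the focus. (The second one is called
$H^\eps$ there.) In our variables, this amounts to convergence in
$\Sigma$.

\begin{lem}\label{lem:sigma}
In Proposition~\ref{prop:stab}, the convergence holds in $\Sigma$.
\end{lem}

\begin{proof}
Let $X(\theta)=e_j\cos(\theta-\theta_0)$, where $e_j$ is a coordinate
vector and $\theta_0\in\R$. For $0<\lambda\leq1$, let
$D=(\tau_{\lambda X}-\Id)/\lambda$. We work on $[0,T^\eps]$ with $\eps$
small, and constants do not depend on $\eps$, $\lambda$ or $\theta_0$.
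Let $F'$ be the real differential of $F$. By Lemma~\ref{lem:gal},
\[
(i\partial_\theta-H)Dw=B\,Dw,\qquad
B=a\int_0^1F'\left((1-s)w+s\,\tau_{\lambda X}w\right)ds,
\]
and likewise for $w^\eps$, with a potential $B^\eps$. Both potentials
are bounded in $L^pL^m$. With $\beta=\min(1,2\sigma)$, we have
$|F'(z_1)-F'(z_2)|\leq C(|z_1|+|z_2|)^{2\sigma-\beta}|z_1-z_2|^\beta$,
so
\[
\|B^\eps-B\|_{L^pL^m}\leq C\kappa^\eps,\qquad
\kappa^\eps:=\eta^\eps+\|w^\eps-w\|_{L^\infty L^r}^\beta\Tend\eps00 .
\]
Lemma~\ref{lem:gen} and \eqref{eq:gal} give
$\|Dw\|_{L^qL^\gamma}\leq C$. Apply them again to $z=D(w^\eps-w)$, which
solves $(i\partial_\theta-H)z=B^\eps z+(B^\eps-B)Dw$. In view of
\eqref{eq:holder}, this gives $\|z\|_{L^\infty L^2}\leq C\kappa^\eps$.
Letting $\lambda\to0$, we find
\[
\left\|\left(i\dot X(\theta)\cdot x-X(\theta)\cdot\nabla\right)
(w^\eps-w)(\theta)\right\|_{L^2}\leq C\kappa^\eps,
\qquad0\leq\theta\leq T^\eps .
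\]
For $\theta_0=\theta$ this operator is $-\partial_j$, and for
$\theta_0=\theta+\pi/2$ it is $ix_j$.
\end{proof}

\begin{prop}
Under the assumptions of Corollary~\ref{cor:iter}, for
$A^\eps\in\{\Id,J^\eps,K^\eps\}$,
\[
\limsup_{\eps\to0}\ \sup_{\substack{t\geq0\\|t-k\pi|\leq\frac\pi2-\Lambda\eps}}
\left\|A^\eps(t)\left(u^\eps-u_k^\eps\right)(t)\right\|_{L^2}
\Tend\Lambda{+\infty}0 .
\]
\end{prop}

\begin{proof}
Otherwise, the norm would stay away from zero along a sequence of pairs
$(\eps,t)$ with $\eps\to0$ satisfying \eqref{eq:t}. Along this sequence,
the argument of Sect.~\ref{sec:end} and Lemma~\ref{lem:sigma} show that
$e^\eps\to0$ in $\Sigma$ in \eqref{eq:e}. But $\M_t^\eps$ is unitary on
$L^2$, and
\[
J^\eps(t)\M_t^\eps=-i(-1)^k\M_t^\eps\nabla,\qquad
K^\eps(t)\M_t^\eps=(-1)^k\M_t^\eps\left(x+i\eps\tan t\,\nabla\right).
\]
So the norm goes to zero, a contradiction.
\end{proof}

\end{document}
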